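\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{que}{Question}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\ls}{\mathsf{s}}
\newcommand{\lx}{\mathsf{x}}
\newcommand{\ly}{\mathsf{y}}
\newcommand{\lz}{\mathsf{z}}
\newcommand{\inlaw}{\xrightarrow[n\to\infty]{\mathcal{D}}}
\DeclareMathOperator{\supp}{supp}

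\title{The limit laws of random walks with positive speed on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which probability laws can describe the fluctuations of the distance to the origin for a simple random walk with positive speed on a finitely generated group. Under the normalization $\sqrt n$, they are exactly the laws with a Gaussian convolution factor. Under the normalization $n^{\alpha}$ with $1/2<\alpha<1$, every law occurs. Normalizations smaller than $\sqrt n$ are impossible. We also construct a single Cayley graph on which every law occurs for some symmetric nearest neighbor walk. The examples are extensions of a lamplighter group over a free group, and we compute their word length along the random walk by means of a renewal structure.
\end{abstract}

\section{Introduction}

The distance to the origin of a simple random walk on a group always obeys a law of large numbers. On groups with some negative curvature it also obeys a central limit theorem. This paper determines how much of that second statement is left when nothing is assumed about the group.

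A simple example shows what to expect. On a product of two copies of a free group, take as generators all the elements that move each coordinate by at most one step. The word length is the larger of the lengths of the two coordinates. Its fluctuations therefore converge to
\[
\max(G_1,G_2)=\tfrac12(G_1+G_2)+\tfrac12|G_1-G_2|,
\]
where $(G_1,G_2)$ is an exchangeable Gaussian vector. This limit is not Gaussian, but it is the sum of a Gaussian variable and an independent one. We shall see that such a Gaussian summand is present on every group, and that the other summand can be anything.

The obstacle to prescribing the limit is that one has little control over a word metric. A relation that shortens typical elements of length $n$ also applies to many pieces of a longer trajectory, and these contributions tend to average out. We prevent this by a bulk discount. In our groups a configuration of lamps of radius $L$ can be switched on in one operation, at a price proportional to $\delta L+L^{\beta}+h$. Here $\beta<1$, and $h$ is a smaller term that we are free to choose. Since $L^\beta$ is strictly concave, a geodesic switches on almost all of its lamps in one operation. Only one value of $h$ then matters for the word length.

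The next two subsections state the results and recall earlier work. Section~\ref{sec:not} fixes the notation. In Section~\ref{sec:ren} we construct the groups and estimate the word length, and in Section~\ref{sec:lim} we prove the limit theorems.

\subsection{Limit laws}

Let $\Gamma$ be a group with a finite symmetric generating set $S$ and word length $|\cdot|$. Let $Z_n=X_1\cdots X_n$, where the $X_i$ are independent with law $\mu$. The walk is \emph{simple} if $\mu$ is uniform on $S$. If $\mu$ has a first moment, then $|Z_n|/n$ converges to a constant $v$, the \emph{speed}. We ask for which laws $\nu$ one can have
\begin{equation}\label{eq:conv}
\frac{|Z_n|-a_n}{b_n}\inlaw\nu
\end{equation}
with constants $a_n\in\R$ and $b_n>0$.

The problem of how far the central limit theorem extends to non-commutative groups goes back to Bellman \cite{Be} and to Furstenberg and Kesten \cite{FK}. Gaussian limits for the word length were obtained by Sawyer and Steger \cite{SS} and Ledrappier \cite{Le} on free groups. Ha\"{\i}ssinsky, Mathieu and M\"uller \cite{HMM}, whose paper is our starting point, obtained them on surface groups through a renewal structure. Benoist and Quint \cite{BQ} treated all hyperbolic groups, Mathieu and Sisto \cite{MS} all acylindrically hyperbolic groups, and Chawla, Choi, He and Rafi \cite{CCHR} groups with superlinear-divergent geodesics.

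In the other direction, Bj\"orklund \cite{Bj} observed, using work of Erschler \cite{Er}, that the fluctuations on $(\Z\wr\Z)\times\mathbb F_2$ can have order $n^{3/4}$. Erschler and Zheng \cite{EZ} studied the concentration of $|Z_n|$ on wreath products. The inverse problem for the growth of $\E|Z_n|$ was treated by Amir and Vir\'ag \cite{AV} and by Brieussel and Zheng \cite{BZ}. As far as we know, the inverse problem for the limit law was open.

We say that $\nu$ \emph{has a Gaussian factor} if $\nu=\nu'*\normal(0,s^2)$ for some probability measure $\nu'$ and some $s>0$. We call $(b_n)$ \emph{superdiffusive} if it is regularly varying with index $\alpha<1$ and $b_n/\sqrt n\to\infty$. Examples are $n^{2/3}$ and $\sqrt n\log\log n$.

\begin{thm}\label{thm:main}
Let $\nu$ be a probability measure on $\R$. Consider simple random walks with positive speed on finitely generated groups.
\begin{enumerate}
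\item If $(b_n)$ is superdiffusive, then \eqref{eq:conv} holds for some such walk and some $(a_n)$.
\item If $b_n=\sqrt n$, then \eqref{eq:conv} holds for some such walk and some $(a_n)$ if and only if $\nu$ has a Gaussian factor.
\item If $b_n/\sqrt n\to0$, then \eqref{eq:conv} holds for no such walk.
\end{enumerate}
\end{thm}

Thus the limit, along the whole sequence of times, can be a fair coin, a Cauchy law, a Tracy--Widom law or the Cantor measure. The negative statements follow from a more general fact.

\begin{thm}\label{thm:factor}
Suppose that $\mu$ has a first moment, that its support generates $\Gamma$ as a semigroup, and that $v>0$. If \eqref{eq:conv} holds with $b_n=\sqrt n$, then $\nu$ has a Gaussian factor.
\end{thm}

\subsection{Dependence on the driving measure}

On surface groups the limit law depends analytically on $\mu$, by \cite{HMM}. Gou\"ezel \cite{Go} extended this to finitely supported measures on hyperbolic groups. On the braid group $B_3$, Mairesse and Math\'eus \cite{MM} showed that even the speed need not be differentiable. On a general group the limit law turns out to have essentially no regularity. Put $I=[1/3,2/3]$, and give the set of probability measures on $\R$ the weak topology.

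\begin{thm}\label{thm:family}
There are a finite alphabet $S$, an affine family $(\mu_p)_{p\in I}$ of symmetric measures with support $S$ with $\mu_{1/2}$ uniform, and numbers $v_p>0$ and $\sigma_p\ge0$, with the following property.

Let $(b_n)$ be superdiffusive or equal to $(\sqrt n)$. For $j\geq1$, let $p\mapsto\nu_j(p)$ be a continuous map from $I$ to the probability measures on $\R$. Then there are a group generated by $S$ and constants $a_n(p)$ such that the walk driven by $\mu_p$ has speed $v_p$ and, whenever $\nu_j(p)\to\nu$ as $j\to\infty$,
\[
\frac{|Z_n|-a_n(p)}{b_n}\inlaw
\begin{cases}\nu&\text{if $(b_n)$ is superdiffusive,}\\
\nu*\normal(0,\sigma_p^2)&\text{if }b_n=\sqrt n.\end{cases}
\]
If $\nu$ is only a limit point of $(\nu_j(p))_j$, this convergence holds along a subsequence.
\end{thm}

\begin{rem}
The law of $|Z_n|$ is continuous in $p$. If the centerings are continuous in $p$, the limit law is therefore a pointwise limit of continuous maps. In the superdiffusive case the theorem realizes every such map. With $b_n=\sqrt n$ it gives Gaussian limits of variance $\sigma_p^2+s(p)$, for any function $s\geq0$ of Baire class one.
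\end{rem}

\begin{cor}\label{cor:universal}
Let $(b_n)$ be superdiffusive. There is one Cayley graph on which, for every probability measure $\nu$ on $\R$, the convergence \eqref{eq:conv} holds under $\mu_p$ for a dense set of $p\in I$. On the same graph, for a residual set of $p$, every probability measure is a subsequential limit in \eqref{eq:conv}.
\end{cor}

We borrow four ideas. The groups are modeled on Hall's central extensions of wreath products \cite{Ha}. Prescribing lengths by attaching to each element a code word of chosen length is the idea of Olshanskii's embedding theorem \cite{Ol}. That theorem controls the metric on a subgroup, whereas we must control it along a walk that uses all the generators. The renewal times are a variant of those in \cite{HMM}. Finally, $h$ is chosen by Broder's min-hash method \cite{Br}.

\section{Notation and Preliminaries}\label{sec:not}

\subsection{Free groups and lamplighters}

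Let $Q$ be the free group on $\la,\lb$, and let $F$ be the free group on $\la,\lb,\ly,\lx_1,\dots,\lx_M$. We identify both with their Cayley trees. Distances and balls in $Q$ are written $d(\cdot,\cdot)$ and $B(q,L)$. Let $\pi:F\to Q$ be the homomorphism that deletes $\ly,\lx_1,\dots,\lx_M$. These letters, their inverses and the edges they label are called \emph{vertical}. Each vertical edge lies \emph{over} one vertex of $Q$. Put
\[
S=\{\la^{\pm1},\lb^{\pm1},\ly^{\pm1},\lx_1^{\pm1},\dots,\lx_M^{\pm1},\ls,\lz\}.
\]
A word in $S$ defines a path in $F$ that starts at $e$ and stands still at the letters $\ls$ and $\lz$. These two letters will be involutions.

A \emph{configuration} on $F$ or $Q$ is a finitely supported function with values in $\Z/2\Z$. Each group acts on its configurations by left translation. Let $f$ be a configuration on $F$, let $x\in F$, and let $T$ be the subtree spanned by $e$, $x$ and $\supp f$. Writing $|T|$ for its number of edges, we put
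\[
\|(f,x)\|=|\supp f|+2|T|-|x|.
\]
This is the usual word length in the lamplighter group $(\Z/2\Z)\wr F$.

\subsection{Use of constants}

Let $\alpha\in[1/2,1)$ be the index of $(b_n)$, and fix $\alpha<\gamma<\beta<1$. Lemma~\ref{lem:renewal} provides an absolute constant $C_1\geq1$, which does not depend on $M$. We set
\[
\delta=1/(10C_1),\qquad M=\lceil 2^{200/\delta}\rceil .
\]
The integer $L_0$ is chosen last, large enough in terms of $\delta,M,\beta,\gamma$. The letters $c$ and $C$ in estimates denote positive constants that may change and may depend on $p$. An event holds \emph{with high probability} if, for each fixed $p$, its probability tends to $1$ as $n\to\infty$.

\subsection{Random walks on free groups}

For $p\in I$, let
\[
\mu_p(\la^{\pm1})=2p/|S|,\qquad \mu_p(\lb^{\pm1})=2(1-p)/|S|,
\]
and give mass $1/|S|$ to every other letter. Under $\P=\P_p$ the letters $X_1,X_2,\dots$ are independent with law $\mu_p$. Let $x_n\in F$ be the endpoint of the path of $X_1\cdots X_n$. Let $f_n(x)$ be the parity of the number of letters $\ls$ read at $x$ up to time $n$. Put
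\[
Y_n=\pi(x_n),\qquad N=N_n=|Y_n|,\qquad G_n=\|(f_n,x_n)\|+2\delta N .
\]
The segment $[e,Y_n]$ in $Q$ is the \emph{spine}. The subtree of $F$ visited up to time $n$ is the \emph{range}. We write $\tau(q)$ for the number of vertical steps made over $q\in Q$ up to time $n$.

When $Y$ moves, it moves towards any given vertex with probability at most $1/3$. Comparison with a biased walk on $\Z$ gives
\begin{equation}\label{eq:hit}
\P[Y_m=q\text{ for some }m]\le 2^{-|q|}.
\end{equation}
It also shows that $Y$ moves at most $(3+o(1))N$ times up to time $n$, with high probability.

\begin{lem}\label{lem:ray}
The walk $(Y_n)$ converges to a ray whose letters form an irreducible Markov chain with all transition probabilities less than $1$. The frequency $\phi(p)$ of the letters $\la^{\pm1}$ on this ray is continuous and strictly increasing in $p$. The speed $v_Q(p)=\lim N_n/n$ is positive and continuous.
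\end{lem}

\begin{proof}
We use the classical description of the harmonic measure, see \cite{Le}. For a letter $x$ of $Q$, let $\varphi_x$ be the probability that $Y$ visits $x$. The ray starts with $x$ with probability $r_x=\varphi_x/(1+\varphi_x)$, and $x$ is followed by $y\neq x^{-1}$ with probability $r_y/(1-r_x)$. Here $r_x=r_{x^{-1}}$ and $r_\la+r_\lb=1/2$.

Conditioning on the first step shows that $\mu_p(x)$ is proportional to
\[
\frac{\varphi_x}{1-\varphi_x^2}=\frac{r_x(1-r_x)}{1-2r_x}.
\]
Hence $r_\la$ is continuous and strictly increasing in $p$. The claims follow, since the stationary law of the chain is proportional to $r_x(1-r_x)$ and $v_Q(p)=\sum_x\mu_p(x)(1-2r_x)$.
\end{proof}

\section{Renewal structure and word length}\label{sec:ren}

\subsection{The construction}

Throughout this section, $h$ is a translation invariant function on the unoriented geodesic segments $\sigma\subset Q$ of even length $2L\geq 2L_0$. We assume only that
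\begin{equation}\label{eq:h}
|h(\sigma)|\le L^{\gamma}.
\end{equation}

\begin{defn}
A \emph{pattern} of radius $L\geq L_0$ is a pair $c=(\sigma_c,u_c)$, where $\sigma_c$ is a geodesic segment of length $2L$ with midpoint $e$ and $u_c$ is a configuration on $Q$, such that
\begin{itemize}
\item $\supp u_c$ lies in $B(e,L)$ and within distance $L^{1/4}$ of $\sigma_c$;
\item the subtree spanned by $e$ and $\supp u_c$ has at most $8L$ vertices.
\end{itemize}
\end{defn}

There are at most $4^{2L}$ choices for $\sigma_c$. A breadth-first listing of the subtree describes $u_c$ with five bits per vertex. So there are at most $2^{44L}$ patterns of radius $L$. Put $m(L)=\lfloor\delta L/3\rfloor\geq\delta L/4$. At most $2^{200m/\delta}\le M^m$ patterns have $m(L)=m$. We can therefore assign to each pattern $c$, injectively, a word $k_c$ of length $m(L)$ in the letters $\lx_1,\dots,\lx_M$. With $m=m(L)$, define
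\[
\ell_c=\lceil\delta L+L^{\beta}+h(\sigma_c)\rceil,\qquad g_c=\ly^{m}\,k_c\,\ly^{\ell_c-2m}\in F .
\]
Thus $g_c$ is a positive word of length $\ell_c\geq\delta L+L^{1/4}\geq 3m$.

A \emph{key} is a pair $(x,c)$ with $x\in F$ and $c$ a pattern. Its edges are those of the segment $[x,xg_c]$, and they all lie over $\pi(x)$. Its radius is the radius $L$ of $c$. Its \emph{effect} is the configuration $\pi(x)u_c$, which is supported in $B(\pi(x),L)$.

\begin{lem}\label{lem:overlap}
A key of radius $L$ has at least $m(L)$ edges outside any other given key.
\end{lem}

\begin{proof}
Suppose that $(x,c)$ has fewer than $m(L)$ edges outside $(x',c')$. Their common segment then contains the subword $\ly k_c\ly$ of $g_c$. Both keys read this segment in the same direction, since their words are positive. The word $g_{c'}$ has only one block of letters $\lx_i$. Hence $k_c=k_{c'}$ and the two blocks are at the same place, so $c=c'$ and $x=x'$.
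\end{proof}

For configurations $f,f'$ on $F$, define a configuration on $Q$ by the finite sum
\[
\omega(f,f')=\sum_{(x,c)}f(xg_c)\,f'(x)\;\pi(x)u_c .
\]
The map $\omega$ is bilinear, and $\omega(xf,xf')=\pi(x)\omega(f,f')$. Consequently the triples $(f,u,x)$, with $f$ a configuration on $F$, $u$ a configuration on $Q$ and $x\in F$, form a group $\Gamma=\Gamma_h$ under
\[
(f,u,x)(f',u',x')=\bigl(f+xf',\;u+\pi(x)u'+\omega(f,xf'),\;xx'\bigr).
\]
It is generated by $F$ and the involutions $\ls=(\1_e,0,e)$ and $\lz=(0,\1_e,e)$, that is, by $S$.

Let $w$ be a word in $S$. A key $(x,c)$ is \emph{active} in $w$ if there is an odd number of pairs of times $i<j$ such that $w$ reads $\ls$ at $xg_c$ at time $i$ and reads $\ls$ at $x$ at time $j$. Let $\Lambda_w(q)$ be the parity of the number of letters $\lz$ that $w$ reads over $q$. By the product formula, the second coordinate of the element represented by $w$ is
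\begin{equation}\label{eq:u}
u=\Lambda_w+\sum_{(x,c)\text{ active in }w}\pi(x)u_c .
\end{equation}

\begin{lem}\label{lem:cost}
Let $w$ represent $(f,u,x)$, and let $T$ be the subtree spanned by $e$, $x$ and $\supp f$.
\begin{enumerate}
\item If $w$ has $k$ letters $\lz$, and $k'$ edges outside $T$ belong to active keys, then $|w|\geq\|(f,x)\|+k+4k'$.
\item If the path of $w$ passes over $q$ and $c$ is a pattern, then $(f,u+qu_c,x)$ is represented by a word of length $|w|+4\ell_c+4$.
\end{enumerate}
\end{lem}

\begin{proof}
The letters $\ls$ and the crossings of edges of $T$ account for at least $\|(f,x)\|$ letters. Take an edge outside $T$ that belongs to an active key. It is crossed an even number of times, and it separates one endpoint of the key from $T$. At this endpoint $f$ vanishes, so $\ls$ is read there an even number of times. If the edge were crossed at most twice, all these times would lie in an interval during which the other endpoint is not visited. The key would then be inactive. So the edge is crossed at least four times, which proves the first claim.

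By \eqref{eq:u}, the word $(\ls g_c\ls g_c^{-1})^2$ represents $(0,u_c,e)$. For the second claim, insert it in $w$ at a time when the path is over $q$.
\end{proof}

\subsection{Renewal times}

We call $R\geq1$ a \emph{renewal time} if
\begin{itemize}
\item $X_R=\la$, and $Y$ crosses the edge $\{Y_{R-1},Y_R\}$ at no other time;
\item the number of letters $\lz$ read over $Y_{R-1}$ is odd.
\end{itemize}
Let $R_1<R_2<\cdots$ be the renewal times, and put $R_0=0$. The $j$th \emph{block} is the word $X_{R_{j-1}+1}\cdots X_{R_j}$, and $W_j=R_j-R_{j-1}$ is its length. The points $P_j=Y_{R_j-1}$ are called \emph{pins}. They lie in this order on the limit ray. For $j\geq2$, put $D_j=d(P_{j-1},P_j)$. This is a function of the $j$th block, and $D_j\le W_j$.

\begin{lem}\label{lem:renewal}
All $R_j$ are almost surely finite. The blocks are independent, and identically distributed from the second one on. The $W_j$ have an exponential moment that is bounded uniformly in $j$ and $p$. Moreover, $\E D_j\le C_1$, where $C_1$ depends neither on $p$ nor on $M$.
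\end{lem}

\begin{proof}
Delete all letters other than $\la^{\pm1},\lb^{\pm1},\lz$. What remains is an i.i.d.\ sequence whose law does not depend on $M$. In this sequence, call a time a \emph{trial} if the last three letters are $\la\lz\la$ and both letters $\la$ take $|Y|$ to a new maximum. A trial is a renewal time unless the walk later steps back across the edge it has just crossed. By \eqref{eq:hit}, a trial succeeds with conditional probability at least $1/2$. The probability that it fails after $|Y|$ has first increased by $r$ is at most $2^{-r}$.

After a failure we wait for the next trial. Whenever $|Y|$ reaches a new maximum, the next four letters produce a trial with probability bounded below. The value of $|Y|$ at the first success is thus bounded by a sum of a geometric number of terms with uniformly exponential conditional tails. So it has an exponential tail. The time of the first success also has one, because $|Y|$ dominates a walk on $\Z$ with positive drift. None of these bounds depends on $p$ or $M$. Restoring the deleted letters inserts independent geometric numbers of steps, so $R_1$ has an exponential tail too.

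Let $\mathcal S$ be the event that $Y$ never visits $\la^{-1}$. Its probability is at least $1/2$. The event $\{R_j=R\}$ is the intersection of an event determined by $X_1,\dots,X_R$ with the event that $(X_{R+i})_{i\geq1}$ satisfies $\mathcal S$. On this event, the later renewal times are those of the shifted sequence. Hence, given the first $j$ blocks, the next block is distributed as the first block under $\P[\,\cdot\mid\mathcal S]$. All the claims follow.
\end{proof}

Define $J$ by $R_{J-1}\le n<R_J$. The pins $P_1,\dots,P_{J-1}$ lie on the spine, so $J\le N+1$. Removing the edges crossed at renewal times cuts $Q$ into components $Q_1,Q_2,\dots$ with $P_j\in Q_j$, and
\begin{equation}\label{eq:tau}
\sum_{q\in Q_j}\tau(q)\le W_j .
\end{equation}
With high probability,
\begin{equation}\label{eq:maxW}
\max_{j\le n+1}W_j\le\log^2n .
\end{equation}

\begin{lem}\label{lem:clt}
There are $v_p>0$ and $\sigma_p\geq0$ such that $(G_n-v_pn)/\sqrt n$ converges in law to $\normal(0,\sigma_p^2)$. The sequence $(N_n-v_Q(p)n)/\sqrt n$ is tight.
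\end{lem}

\begin{proof}
The edge of $F$ crossed at a renewal time separates the past of the path from its future. Hence $G_{R_j}$ and $N_{R_j}$ are sums of contributions of the first $j$ blocks. Each contribution is a function of its block and is at most three times its length. Also $|G_n-G_{R_{J-1}}|\le3W_J$, and likewise for $N$. As in \cite{HMM}, the claims now follow from \eqref{eq:maxW} and the central limit theorem for renewal-reward processes.
\end{proof}

Note that $v_p$ and $\sigma_p$ do not depend on $h$, $L_0$ or $(b_n)$.

A word could try to save letters in two ways. It could skip long gaps between pins, or it could use keys that lie largely in the range. The next lemma bounds both savings.

\begin{lem}\label{lem:cover}
With high probability, the following holds for all $1\le j\le j'\le n$. Suppose that $P_j,\dots,P_{j'}$ are covered by $k$ points and by balls $B(q,L_q)$, $q\in A\subset Q$, with integer radii $L_q\geq L_0$. Then there is $A'\subset A$ such that
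\[
2\delta\,d(P_j,P_{j'})+4\sum_{q\in A'}\tau(q)\le\sum_{q\in A'}\bigl(4\delta L_q+L_q^{1/4}\bigr)+\frac k2+\log^2n .
\]
\end{lem}

\begin{proof}
The pins contained in a ball have consecutive indices. Starting from $j$, repeatedly choose a member of the cover that contains the first pin not yet assigned, and assign to it all the remaining pins that it contains. This partitions $\{j,\dots,j'\}$ into intervals assigned to distinct members. Say that these members are $k_0\le k$ points and the balls indexed by $A'$.

Let $\mathcal J_1$ be the set of left endpoints of these intervals, except $j$. Let $\mathcal J_2$ be the set of $i$ such that $Q_i$ meets $A'$. We have
\[
d(P_j,P_{j'})\le\sum_{q\in A'}2L_q+\sum_{i\in\mathcal J_1}D_i .
\]
By \eqref{eq:tau}, it suffices to prove
\begin{equation}\label{eq:chernoff}
2\delta\sum_{i\in\mathcal J_1}D_i+4\sum_{i\in\mathcal J_2}W_i\le\sum_{q\in A'}L_q^{1/4}+\frac{k_0}2+\log^2n .
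\end{equation}

This inequality depends on the cover only through the following data: the index $j$; the order in which points and balls are used; and, for each ball, its radius, the length of its interval and the index of the component containing its center. For a ball of radius $L$, each of the last two numbers has at most $2L+1$ possible values, given the preceding data.

Since $4\delta\,\E D_i\le2/5$, there is $\theta>0$, independent of $i$, $p$ and $L_0$, such that $\E e^{4\theta\delta D_i}\le e^{\theta/2}$ and $\E e^{8\theta W_i}\le4$. Fix the data. By the Cauchy--Schwarz inequality and independence, the left side $\Sigma$ of \eqref{eq:chernoff} satisfies
\[
\E e^{\theta\Sigma}\le e^{\theta|\mathcal J_1|/4}\,2^{|\mathcal J_2|}\le e^{\theta k_0/4}\bigl(2e^{\theta/4}\bigr)^{|A'|}.
\]
Apply Markov's inequality and sum over all data. The probability that \eqref{eq:chernoff} fails for some data is at most
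\[
ne^{-\theta\log^2n}\sum_{r\geq1}\Bigl(e^{-\theta/4}+2e^{\theta/4}\sum_{L\geq L_0}(2L+1)^2e^{-\theta L^{1/4}}\Bigr)^r .
\]
For $L_0$ large the expression in parentheses is less than $1$, and the bound tends to $0$.
\end{proof}

\subsection{The length of $Z_n$}

A geodesic segment of even length is \emph{$\eps$-close} to the spine if its length is at most $(1+\eps)N$ and it shares at least $(1-\eps)N$ edges with the spine.

\begin{prop}\label{prop:length}
Let $h$ satisfy \eqref{eq:h} and let $\eps>0$. With high probability, the word length in $\Gamma_h$ satisfies
\[
\min_\sigma h(\sigma)-Cn^{1/4}\le\frac{|Z_n|-G_n}4-\Bigl(\frac N2\Bigr)^{\beta}\le\max_\sigma h(\sigma)+Cn^{1/4},
\]
where $\sigma$ ranges over the segments that are $\eps$-close to the spine.
\end{prop}

\begin{proof}
Write $Z_n=(f_n,u_n,x_n)$, $H=N/2$ and $E=|Z_n|-\|(f_n,x_n)\|$. Let $\Lambda$ be the configuration $\Lambda_w$ of the word $X_1\cdots X_n$. We may assume that $N\geq cn$, and that \eqref{eq:maxW} and the conclusion of Lemma~\ref{lem:cover} hold.

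\medskip\noindent\emph{Step 1: the upper bound.}
Take a geodesic word $w_0$ for $(f_n,x_n)$ in the lamplighter group. It has no letter $\lz$, and its path lies in the range. In $\Gamma$ it represents $(f_n,u_n+u^*,x_n)$ for some $u^*$. By \eqref{eq:u}, $u^*$ is the sum of $\Lambda$ and of the effects of some keys contained in the range.

A key over $q$ that is contained in the range has radius at most $\tau(q)/\delta$. There are at most $(2\tau(q))^2$ such keys, and none unless $\tau(q)\geq\delta L_0$. By \eqref{eq:maxW}, the support of $u^*$ therefore lies within distance $\log^3n$ of the spine. The subtree spanned by this support and the spine has at most
\[
|\{Y_0,\dots,Y_n\}|+\frac{32}{\delta}\sum_{j\le J}W_j^3\,\1_{W_j\geq\delta L_0}
\]
vertices. We take $L_0$ so large that $(32/\delta)\E[W_2^3\1_{W_2\geq\delta L_0}]\le1/4$ for all $p$. Since $J\le N+1$, the law of large numbers shows that the number of vertices is at most $4N$ with high probability.

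Let $q$ be the point of the spine at distance $\lfloor H\rfloor$ from $e$, and put $L=\lceil H\rceil+\lceil\log^3n\rceil$. Extend the spine to a segment $\sigma^*$ of length $2L$ with midpoint $q$. Then $(q^{-1}\sigma^*,q^{-1}u^*)$ is a pattern. The path of $w_0$ passes over $q$, so Lemma~\ref{lem:cost} gives
\begin{equation}\label{eq:upper}
E\le2\delta N+4H^\beta+4h(\sigma^*)+C\log^3n .
\end{equation}
This is the upper bound.

\medskip\noindent\emph{Step 2: a geodesic uses one large key.}
Let $w$ be a geodesic word for $Z_n$, with $k$ letters $\lz$. Let $\K$ be the set of keys that are active in exactly one of the words $w$ and $X_1\cdots X_n$. By \eqref{eq:u},
\begin{equation}\label{eq:Lambda}
\Lambda=\Lambda_w+\sum_{(x,c)\in\K}\pi(x)u_c .
\end{equation}
Keys that are active in $X_1\cdots X_n$ lie in the range. So Lemma~\ref{lem:cost} gives
\begin{equation}\label{eq:edges}
E\geq k+4\,\#\{\text{edges of keys of $\K$ outside the range}\}.
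\end{equation}
Let $A$ be the set of $q$ over which $\K$ has a key. For $q\in A$, choose such a key with the largest radius. Let $L_q$, $\ell_q$ and $\sigma_q$ be its radius, its length and the segment $q\sigma_c$. At most $\tau(q)$ of its edges are in the range, so
\begin{equation}\label{eq:E}
E\geq k+4\sum_{q\in A}(\ell_q-\tau(q))^+ .
\end{equation}

The pins $P_1,\dots,P_{J-1}$ belong to $\supp\Lambda$. By \eqref{eq:Lambda} they are covered by $k$ points and the balls $B(q,L_q)$. Also $d(P_1,P_{J-1})\geq N-C\log^2n$. Let $A'$ be given by Lemma~\ref{lem:cover}, and put
\[
t_q=L_q+\frac{L_q^{1/4}}{4\delta},\qquad \eta_q=4L_q^\beta+4h(\sigma_q)-L_q^{1/4}.
\]
The lemma, first alone and then combined with \eqref{eq:E}, yields
\begin{align}
H&\le\sum_{q\in A'}t_q+\frac k{8\delta}+C\log^2n,\label{eq:reach}\\
E&\geq2\delta N+\sum_{q\in A'}\eta_q+\frac k2-C\log^2n .\label{eq:lower}
\end{align}
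Since $L_0$ is large, we always have $\eta_q\geq t_q^\beta$. Moreover, $\eta_q/t_q^\beta\to4$ as $t_q\to\infty$. Comparing \eqref{eq:lower} with \eqref{eq:upper} gives
\begin{equation}\label{eq:budget}
\sum_{q\in A'}\eta_q+\frac k2\le(4+o(1))H^\beta .
\end{equation}
In particular $k=o(n)$, and \eqref{eq:reach} gives $\sum_{A'}t_q\geq(1-o(1))H$.

Suppose that $t_q\le\lambda H$ for all $q\in A'$, where $\lambda<1$ is fixed. Treating the cases $t_q\le\sqrt H$ and $t_q>\sqrt H$ separately, we get $\eta_q/t_q\geq(4-o(1))(\lambda H)^{\beta-1}$. Summing gives $\sum_{A'}\eta_q\geq(4-o(1))\lambda^{\beta-1}H^\beta$, which contradicts \eqref{eq:budget} for large $n$.

So some $q_1\in A'$ has $L_{q_1}\geq(1-o(1))H$. By \eqref{eq:budget}, it follows that $L_{q_1}=(1+o(1))H$ and that $t_q=o(n)$ uniformly over the other $q\in A'$. For these $q$ we thus have $n^{\beta-1}t_q=o(\eta_q)$. Using \eqref{eq:reach} again, we obtain for large $n$
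\[
4H^\beta-4L_{q_1}^\beta\le Cn^{\beta-1}(H-L_{q_1})^+\le\sum_{q\in A'\setminus\{q_1\}}\eta_q+\frac k2+Cn^{1/4}.
\]
Substituting this in \eqref{eq:lower} gives
\[
E\geq2\delta N+4H^\beta+4h(\sigma_{q_1})-Cn^{1/4}.
\]
It remains to show that $\sigma_{q_1}$ is $\eps$-close to the spine.

\medskip\noindent\emph{Step 3: the large key follows the spine.}
Call the key chosen over $q_1$ the \emph{main key}. It contributes at least $(2\delta-o(1))N$ to the right side of \eqref{eq:edges}, while $E\le(2\delta+o(1))N$. So the keys of $\K$ have only $o(n)$ further edges outside the range. This has two consequences. First,
\[
\sum_{q\in A\setminus\{q_1\}}(\ell_q-\tau(q))^+=o(n).
\]
Second, by Lemma~\ref{lem:overlap}, all other keys of $\K$ over $q_1$ have radius $o(n)$.

Fix $\lambda>0$. Suppose that a stretch of the spine of length $\lambda N$ has no pin in the support of the effect of the main key. Remove from it the ball of radius $o(n)$ around $q_1$ that supports the effects of the other keys over $q_1$. There remains a stretch of length at least $\lambda N/3$. By \eqref{eq:Lambda}, its pins are covered by $k$ points and the balls $B(q,L_q)$ with $q\neq q_1$. Since $4\delta L_q+L_q^{1/4}\le4\ell_q$, Lemma~\ref{lem:cover} gives
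\[
\frac{2\delta\lambda N}{3}\le4\sum_{q\in A\setminus\{q_1\}}(\ell_q-\tau(q))^++\frac k2+C\log^2n=o(n),
\]
which is false for large $n$.

The support of the effect of the main key therefore contains two pins at distance $(1-o(1))N$ from each other. Both are within distance $L_{q_1}^{1/4}$ of $\sigma_{q_1}$. As $Q$ is a tree, $\sigma_{q_1}$ contains the segment between them, except for at most $L_{q_1}^{1/4}$ edges at each end. The length of $\sigma_{q_1}$ is $(1+o(1))N$, so it is $\eps$-close to the spine.
\end{proof}

\section{Limit theorems}\label{sec:lim}

\subsection{The choice of $h$}

We need a function $h$ that has a prescribed law on the spine and is insensitive to changes near the ends of the spine. We choose it at random, and show that almost every choice works for all $p$ at once.

Let $(b_n)$ and $(\nu_j)$ be as in Theorem~\ref{thm:family}. Let $\kappa_j(p)$ be the image of $\nu_j(p)$ under multiplication by $\frac14(2/v_Q(p))^\alpha$. By Lemma~\ref{lem:ray}, it is a continuous function of $\phi(p)$. We can thus choose integers $1=m_1<m_2<\cdots$ with $m_{j+1}>m_j^2$ such that the L\'evy distance between $\kappa_j(p)$ and $\kappa_j(p')$ is at most $1/j$ whenever $|\phi(p)-\phi(p')|\le m_j^{-1/4}$.

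For a nonempty reduced word $w$ in $Q$, let $\hat p(w)$ be the point $p\in I$ for which $\phi(p)$ is closest to the proportion of letters $\la^{\pm1}$ in $w$. Attach two \emph{labels} to $w$:
\begin{itemize}
\item a variable $U(w)$ that is uniform on $[0,1]$;
\item a variable $\xi(w)$ with law $\kappa_j(\hat p(w))$, where $m_j\le|w|<m_{j+1}$.
\end{itemize}
All labels are independent of each other and of the walk. The symbols $\P_p$ and $\E_p$ still refer to the walk alone.

For a long segment $\sigma$, consider the oriented subsegments that have length at least $|\sigma|/4$ and lie at distance at least $|\sigma|/4$ from both ends. Let $\W(\sigma)$ be the set of words read along them, and let $w(\sigma)$ be the minimizer of $U$ on $\W(\sigma)$. For $|\sigma|=2L$, put
\[
h(\sigma)=b_L\,\xi(w(\sigma))
\]
if this number is at most $L^\gamma$ in absolute value, and $h(\sigma)=0$ otherwise. Then $h$ is translation invariant and satisfies \eqref{eq:h}. We write $w_n=w([e,Y_n])$.

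\begin{lem}\label{lem:quenched}
For each $n$, consider at most $n^4$ functions $\Phi$ with values in $[0,1]$. Suppose that each of them vanishes unless $N\geq\sqrt n$, and depends only on $X_1,\dots,X_n$ and on the labels of the words of length at least $N/5$ read along the spine in either direction. Let $\bar\Phi$ be the average of $\Phi$ over the labels. Then, for almost every choice of labels,
\[
\max_\Phi\;\sup_{p\in I}\;\bigl|\E_p\Phi-\E_p\bar\Phi\bigr|\xrightarrow[n\to\infty]{}0 .
\]
\end{lem}

\begin{proof}
Let $\iota(w)$ be the probability that $N\geq\sqrt n$, that $|w|\geq N/5$ and that $w$ is read along the spine. Changing the labels of $w$ changes $\E_p\Phi$ by at most $\iota(w)$. Clearly $\sum_w\iota(w)\le(n+1)^2$.

If $w$ is read along the spine, then $Y_i^{-1}Y_{i'}=w^{\pm1}$ for some $i<i'\le n$. So \eqref{eq:hit} gives $\iota(w)\le2(n+1)2^{-\sqrt n/5}$. By the Efron--Stein inequality \cite[Theorem 3.1]{BLM}, the variance of $\E_p\Phi$ with respect to the labels is at most
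\[
\sum_w\iota(w)^2\le2(n+1)^32^{-\sqrt n/5}.
\]
Chebyshev's inequality and the Borel--Cantelli lemma give the claim with $p$ restricted to a grid of mesh $n^{-2}$. This suffices, because the law of $(X_1,\dots,X_n)$ is an $n$-Lipschitz function of $p$ in total variation.
\end{proof}

\begin{lem}\label{lem:hash}
For almost every choice of labels, the following hold for all $p\in I$.
\begin{enumerate}
\item We have
\[
\lim_{\eps\to0}\limsup_{n\to\infty}\P_p\bigl[w(\sigma)\neq w_n\text{ for some $\sigma$ that is $\eps$-close to the spine}\bigr]=0 .
\]
\item If $\kappa_j(p)\to\kappa$, then $\bigl((G_n-v_pn)/\sqrt n,\;\xi(w_n)\bigr)$ converges in law to $\normal(0,\sigma_p^2)\otimes\kappa$. If $\kappa_j(p)\to\kappa$ along a subsequence, the same holds along the corresponding times $n=m_j^2$.
\end{enumerate}
\end{lem}

\begin{proof}
We first check that, with high probability, distinct oriented subsegments of the spine of length at least $N/5$ carry distinct words. By \eqref{eq:maxW}, it suffices to exclude a repeated word of length $\lfloor cn\rfloor$ among the first $n$ letters of the limit ray. Two occurrences with opposite orientations cannot share an edge, since the ray is reduced. So, whatever the orientations, each letter of the later occurrence is determined by earlier letters. By Lemma~\ref{lem:ray}, a repetition has probability at most $Cn^2e^{-cn}$.

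Let $\eps=1/i$ with $i\geq100$ an integer. Consider the oriented subsegments of the spine whose length and whose distances to both ends are at least $(1/4\mp3\eps)N$, and let $\W^{\pm}$ be the set of their words. If $\sigma$ is the spine or is $\eps$-close to it, then
\[
\W^-\subset\W(\sigma)\subset\W^+ .
\]
Hence $w(\sigma)=w_n$ for all such $\sigma$, unless the minimizer of $U$ on $\W^+$ lies outside $\W^-$. Let $\Phi$ be the indicator that this happens and $N\geq\sqrt n$. Then $\bar\Phi\le1-|\W^-|/|\W^+|$. When the words are distinct, this is at most $C\eps+o(1)$. Lemma~\ref{lem:quenched} now proves the first claim.

For the second claim, fix a countable family of Lipschitz functions $\chi:\R\to[0,1]$ that determines weak convergence. For each $\chi$, apply Lemma~\ref{lem:quenched} to the functions
\[
\Phi=\1_{N\geq\sqrt n}\,\1_{G_n\le t}\;\chi(\xi(w_n)),
\]
where $t$ ranges over the at most $(n+1)^2$ possible values of $G_n$. Given the walk, $w_n$ is uniform on $\W([e,Y_n])$ and independent of the labels $\xi$. So $\bar\Phi$ is obtained from $\Phi$ by replacing the last factor with the average, over $w\in\W([e,Y_n])$, of the mean of $\chi(\xi(w))$.

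By the invariance principle for the Markov chain of Lemma~\ref{lem:ray}, with high probability every such $w$ has a proportion of letters $\la^{\pm1}$ within $|w|^{-1/4}$ of $\phi(p)$. The law of $\xi(w)$ is then within $1/j$ of $\kappa_j(p)$, where $m_j\le|w|<m_{j+1}$. Moreover $cn\le|w|\le n$. In both cases of the statement it follows that, uniformly in $t$,
\[
\E_p\bar\Phi=\P_p[G_n\le t]\int\chi\,d\kappa+o(1).
\]
Lemma~\ref{lem:clt} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:family} and Corollary \ref{cor:universal}}

Fix labels as in Lemma~\ref{lem:hash}, and take the group $\Gamma_h$. By Proposition~\ref{prop:length} we have $|Z_n|=G_n+O(n^\beta)$ with high probability, so the speed is $v_p$. Put
\[
a_n(p)=v_pn+4\bigl(v_Q(p)n/2\bigr)^\beta .
\]
By Lemma~\ref{lem:clt}, the difference $(N/2)^\beta-(v_Q(p)n/2)^\beta$ is $O(n^{\beta-1/2})=o(\sqrt n)$ in probability.

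Suppose that $\nu_j(p)\to\nu$. If this holds only along a subsequence, restrict $n$ to the corresponding times $m_j^2$. Then $\xi(w_n)$ is tight, so the truncation in the definition of $h$ has no effect on it with high probability. By regular variation, $b_L/b_n$ is close to $(v_Q(p)/2)^\alpha$ when $2L/N$ is close to $1$. We combine Proposition~\ref{prop:length} with the first part of Lemma~\ref{lem:hash} and let $\eps\to0$. This gives
\[
\frac{|Z_n|-a_n(p)}{b_n}-\frac{G_n-v_pn}{b_n}-4\Bigl(\frac{v_Q(p)}2\Bigr)^{\alpha}\xi(w_n)\longrightarrow0\quad\text{in probability.}
\]
The theorem follows from the second part of Lemma~\ref{lem:hash} and the definition of $\kappa_j$. \qed

\medskip
For the corollary, let $(\nu^i)_{i\geq1}$ be a dense sequence of probability measures. Choose each map $\nu_j$ continuous and periodic in $p$, so that in every period it takes each of the values $\nu^1,\dots,\nu^j$ on a closed interval of positive length. Let the periods tend to $0$ so fast that each of these intervals contains two periods of $\nu_{j+1}$.

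Given $\nu$, choose $i_j\le j$ with $\nu^{i_j}\to\nu$. By nested intervals, every open subinterval of $I$ contains a $p$ with $\nu_j(p)=\nu^{i_j}$ for all large $j$. This proves the first claim. For all $i$ and $j_0$, the set of $p$ such that $\nu_j(p)=\nu^i$ for some $j\geq j_0$ contains a dense open set. On the intersection of these sets, every probability measure is a limit point of $(\nu_j(p))_j$. This proves the second claim. \qed

\subsection{Proof of Theorem \ref{thm:factor}}

The Gaussian factor comes from the time that the walk spends on closed loops. Some convolution power $\mu^{*r}$ gives positive mass to $e$. Replacing $Z_n$ by $Z_{rn}$ only dilates $\nu$, so we may assume that $\mu=(1-\rho)\delta_e+\rho\mu'$ with $0<\rho<1$. Then $Z_n$ has the law of $Z'_{B_n}$, where $Z'$ is driven by $\mu'$ and $B_n$ is an independent binomial variable with parameters $n$ and $\rho$.

For $x\in\R$, put
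\[
n(x)=n+\lfloor x\sqrt n\rfloor,\qquad A_n(x)=(a_{n(x)}-a_n)/\sqrt n .
\]
By the law of large numbers, $|Z_{n(x)}|$ and $|Z_{n(x')}|$ differ by at most $(|x-x'|\,\E|X_1|+o(1))\sqrt n$ with probability tending to $1$. Together with \eqref{eq:conv}, this implies
\[
|A_n(x)-A_n(x')|\le|x-x'|\,\E|X_1|+o(1).
\]
Also $a_n/n\to v$, and iterating the map $n\mapsto n(1)$ shows that $\limsup A_n(1)\geq v$. We pass to a subsequence along which $A_n$ converges pointwise to a continuous function $A$ with $A(0)=0$ and $A(1)\geq v$.

Let $g$ be the centered Gaussian density of variance $s^2=(1-\rho)/\rho$, and put $Z'_m=e$ for $m<0$. Let $\Pi_n$ be the law of the pair
\[
\Bigl(y,\;\bigl(|Z'_{\lfloor\rho(n+y\sqrt n)\rfloor}|-a_n\bigr)/\sqrt n\Bigr),
\]
where $y$ has density $g$ and is independent of $Z'$. If $y$ has density $g(\cdot-x)$ instead, the local limit theorem for the binomial law shows that the total variation distance between $\lfloor\rho(n+y\sqrt n)\rfloor$ and $B_{n(x)}$ tends to $0$.

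Taking $x=0$, we see that $(\Pi_n)$ is tight. Along a further subsequence it converges to a measure $g(y)\,dy\,\pi_y(dz)$. Taking general $x$, we obtain for the characteristic functions
\begin{equation}\label{eq:heat}
\hat\nu(t)\,e^{itA(x)}=\int g(y-x)\,\hat\pi_y(t)\,dy,\qquad x,t\in\R .
\end{equation}
The passage to the limit is justified because the first marginal of $\Pi_n$ does not depend on $n$.

The right side of \eqref{eq:heat} extends to an entire function of $x$ of modulus at most $\exp((\operatorname{Im}x)^2/2s^2)$. Choose $t_0>0$ such that $\hat\nu$ has no zero in $[0,t_0]$. For $0<t\le t_0$, the function $e^{itA}$ then has an entire extension $\Psi_t$. Since $\Psi_{t_0}=(\Psi_{t_0/m})^m$ for every $m\geq1$, the function $\Psi_{t_0}$ has no zeros. Its order is at most $2$, so by Hadamard's theorem $A$ is a real polynomial of degree at most $2$. A quadratic term would make $\Psi_{t_0}$ unbounded on the line $\operatorname{Im}x=1$. Hence $A(x)=\lambda x$ with $\lambda\geq v$.

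Equation \eqref{eq:heat} now says that the bounded function
\[
y\longmapsto\hat\pi_y(t)-\hat\nu(t)\,e^{\lambda^2s^2t^2/2}\,e^{it\lambda y}
\]
has zero convolution with $g$. It therefore vanishes almost everywhere. Choose $y$ such that it vanishes for all rational $t$, and hence for all $t$. Then
\[
\hat\nu(t)=e^{-\lambda^2s^2t^2/2}\cdot e^{-it\lambda y}\,\hat\pi_y(t).
\]
So $\nu$ is the convolution of $\normal(0,\lambda^2s^2)$ with a translate of $\pi_y$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

The first claim is Theorem~\ref{thm:family} with $\nu_j\equiv\nu$ and $p=1/2$. The third follows from Theorem~\ref{thm:factor}, since the limit under the normalization $\sqrt n$ would be a Dirac mass. Theorem~\ref{thm:factor} also gives the necessity in the second claim.

For the sufficiency, let $\nu=\nu'*\normal(0,s^2)$ with $s>0$. We slow the walk down until its own Gaussian part has variance at most $s^2$. Write $v=v_{1/2}$ and $\sigma=\sigma_{1/2}$. For a finite group $K$, put
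\[
\rho=\frac{|S|}{|S|+|K|-1},\qquad s_0^2=\rho\sigma^2+\rho(1-\rho)v^2 .
\]
Choose $K$ so large that $s_0\le s$. Let $\zeta$ be a random variable such that $\sqrt\rho\,\zeta$ has law $\nu'*\normal(0,s^2-s_0^2)$. Apply Theorem~\ref{thm:family} with $b_n=\sqrt n$ and with every $\nu_j(p)$ equal to the law of $\zeta$. We obtain a group $\Gamma$, its simple random walk $Z'$, and centerings of the form $a_n=vn+cn^\beta$.

Let $Z$ be the simple random walk on $\Gamma\times K$ for the generating set $S\cup(K\setminus\{e\})$. Up to an error of at most $1$, we have $|Z_n|=|Z'_{B_n}|$, where $B_n$ is binomial with parameters $n$ and $\rho$ and is independent of $Z'$. In particular the speed is $\rho v>0$. Conditioning on $B_n$ gives
\[
\frac{|Z_n|-a_{\lfloor\rho n\rfloor}}{\sqrt n}\inlaw\sqrt\rho\,(\zeta+\sigma G)+v\sqrt{\rho(1-\rho)}\,G',
\]
where $G$ and $G'$ are standard Gaussian variables and $\zeta,G,G'$ are independent. The right side has law $\nu$. \qed

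\section{Discussion}

The trajectories in $\Gamma_h$ split into independent blocks with exponential moments. The lamplighter quotient, whose kernel is abelian of exponent two, satisfies the usual central limit theorem. What fails in $\Gamma_h$ is the other property of the renewal structure of \cite{HMM}: the renewal points need not lie on a geodesic. Our examples show that independence of the blocks is of no help for the limit law without some alignment of this kind.

The examples have limitations. They are non-amenable, they are built from infinitely many relations, and the function $h$ is not explicit. Their centering contains a term of order $n^\beta$ besides $vn$. The following questions are therefore left open.

\begin{que}
Which limit laws occur on finitely presented groups, and which on amenable groups?
\end{que}

\begin{que}
Which limit laws occur with the centering $a_n=vn$, and which for walks with zero speed?
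\end{que}

\end{document}
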